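# Optimising the Distance Between Markov Decision Processes: What Can Be Computed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiefer and Tang showed that it is undecidable whether a scheduler can bring the probabilistic bisimilarity distance of two states of a Markov decision process below a given threshold. We show that the optimal distance is nevertheless computable to any precision, together with a near-optimal finite-memory scheduler. For terminating processes the approximation problem is 2-NEXPTIME-complete. We also settle their open problem on maximisation: deciding whether some scheduler makes the distance equal to one is EXPTIME-complete, and the same holds for total variation distance. Finally, among the infima and suprema of these two distances, the infimum of the bisimilarity distance is the only one that can be approximated to arbitrary precision.

## 1. Introduction

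A labelled Markov decision process (MDP) models a probabilistic program whose nondeterminism is resolved by a scheduler, or *strategy*. If two initial states $s,t$ differ only in a secret, their distance under a strategy $\alpha$ measures how much the program leaks. The standard choices are the probabilistic bisimilarity distance $d_\alpha$ [DGJP99] and the total variation distance $\mathrm{tv}_\alpha$ between trace distributions. One would like to find the scheduler that leaks least, and to know how much a hostile scheduler can leak. Throughout, strategies may use randomness and the whole history.

### Previous results

- Deciding whether some strategy gives $d_\alpha(s,t)=0$ is EXPTIME-complete. The problem for $d_\alpha(s,t)>0$ is in P [KT22].
- The problem for $d_\alpha(s,t)<1$ is EXPTIME-complete, and the problem for $d_\alpha(s,t)<\theta$ is undecidable [KT24].
- The problem for $\mathrm{tv}_\alpha(s,t)=0$ is undecidable [FKS20].

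Kiefer and Tang [KT24] leave maximisation open and single out the problem $d_\alpha(s,t)=1$. To my knowledge, approximability was also open.

Related positive results concern different settings: memoryless strategies [KT20, KT24], perturbations of a finite chain [FKMP26], safety for one partially informed controller [BBBFV], and detection of a fully observed MDP [DSYXT].

### New results

Let $N$ be the encoding size of the MDP. Let $d^H_\alpha\le d_\alpha$ be the distance over the first $H$ steps, and put $\mathrm{opt}=\inf_\alpha d_\alpha(s,t)$.

**Theorem 1 (The optimum is computable).** Given an MDP and a rational $\varepsilon\in(0,1)$, one can compute a horizon $H\le 2^{2^{\mathrm{poly}(N)}}/\varepsilon$ and a finite list of rational finite-memory strategies with the following property. For every strategy $\alpha$, some $\beta$ in the list satisfies
$$d_\beta(u,v)\le d^H_\alpha(u,v)+\varepsilon\qquad\text{for all states }u,v.$$

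Evaluating the list gives $\mathrm{opt}$ within $\varepsilon$, and an $\varepsilon$-optimal scheduler. The undecidability in [KT24] is therefore confined to instances with $\theta=\mathrm{opt}$. Since one $\beta$ serves all pairs, we can also approximately minimise the largest distance over any set of pairs, as noninterference with many secrets requires. The doubly exponential horizon is necessary (Proposition 3.3).

The *approximation problem* is to distinguish $\mathrm{opt}\le\theta$ from $\mathrm{opt}\ge\theta+\varepsilon$, with $\theta$ and $\varepsilon>0$ given in binary. An MDP is *terminating* if, from every state and under every strategy, it almost surely reaches a sink (an absorbing state).

**Theorem 2 (Complexity).** The approximation problem is 2-NEXPTIME-complete for terminating MDPs. For arbitrary MDPs it is 2-NEXPTIME-hard and in 3-NEXPTIME.

**Theorem 3 (Distance one).** Deciding whether some strategy gives $d_\alpha(s,t)=1$ is EXPTIME-complete. So is deciding whether some strategy gives $\mathrm{tv}_\alpha(s,t)=1$. In both cases finite memory suffices.

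**Theorem 4 (The other three optima are not computable).**

(a) Neither $\sup_\alpha d_\alpha(s,t)$ nor $\sup_\alpha\mathrm{tv}_\alpha(s,t)$ can be approximated within any fixed error below $1/8$. For each, it is undecidable whether the supremum equals one.

(b) No algorithm distinguishes instances where some strategy gives $\mathrm{tv}_\alpha(s,t)=0$ from instances where every strategy gives $\mathrm{tv}_\alpha(s,t)=1$.

I do not close the gap in Theorem 2 for nonterminating MDPs. The lower bound uses exponentially small $\varepsilon$.

## 2. Preliminaries

An MDP $\mathcal D$ has finite sets $S$ of states and $Act$ of actions, a state labelling $\ell$, and a rational distribution $\varphi(u,a)$ on $S$ for each action $a$ available at $u$. Every state has an available action. Let $n=|S|$, and let $q$ be the least common denominator of the transition probabilities.

A *path* of length $h$ is a sequence $s_0a_1s_1\cdots a_hs_h$ with all $\varphi(s_{i-1},a_i)(s_i)>0$. Its *trace* is its sequence of state labels, and its *label* is that of its last state. A strategy $\alpha$ maps each path to a distribution on the available actions. It induces a Markov chain on paths:
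$$\tau(\rho)(\rho av)=\alpha(\rho)(a)\,\varphi(\mathrm{last}(\rho),a)(v).$$

We assume $s\ne t$. Paths from $s$ and from $t$ are then distinct, so a strategy is chosen separately on these two *sides*. We may place the sides in disjoint copies of $\mathcal D$.

The number $\mathrm{tv}_\alpha(\rho,\rho')$ is the total variation distance between the laws of the infinite label sequences generated from $\rho$ and $\rho'$. The function $d_\alpha$ is the least $[0,1]$-valued solution of
$$d(\rho,\rho')=\begin{cases}1&\text{if the labels differ},\\ \min_\omega\sum_{\sigma,\sigma'}\omega(\sigma,\sigma')\,d(\sigma,\sigma')&\text{otherwise},\end{cases}\tag{1}$$
where $\omega$ ranges over distributions with marginals $\tau(\rho)$ and $\tau(\rho')$. It is a pseudometric that vanishes exactly on bisimilar pairs [DGJP99]. On finite chains it is computable in polynomial time [CBW12].

Let $d^0$ be the indicator of different labels, and obtain $d^{h+1}$ by putting $d^h$ into the right side of (1). By finite branching, $d^h$ increases to $d$.

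A *coupling* of two runs is a process $(X_i,Y_i)$ in which, given the joint past, the next pair has marginals $\tau(X_i)$ and $\tau(Y_i)$. Let $T$ be the first time the labels differ. We use the standard characterisation (see [KT24]; the finite-horizon case is backward induction):
$$d^h(X_0,Y_0)\le\Pr(T\le h),\qquad d(X_0,Y_0)\le\Pr(T<\infty).\tag{2}$$
Each inequality becomes an equality if the coupling always uses minimisers of the corresponding recursion. In particular, $\mathrm{tv}\le d$.

The *restart MDP* $\mathcal D^\circ$ of [KT24] has one copy of $\mathcal D$ for each side. Every action acts as before with probability $1/2$. Otherwise it leads to a state with the fresh label "restart", and from there to the initial state of that side. The EXPTIME-hardness proof in [KT24] shows that $d<1$ is achievable in $\mathcal D^\circ$ if and only if $d=0$ is achievable in $\mathcal D$.

**Lemma 2.1.** Consider two laws of an infinite sequence of countably valued random variables. Suppose that, after every prefix of positive probability under both, the conditional laws of the next term have total variation distance at least $\eta>0$. Then the two laws have total variation distance one.

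*Proof.* The affinity $A(p,p')=\sum_x\sqrt{p(x)p'(x)}$ satisfies $1-\mathrm{tv}\le A\le\sqrt{1-\mathrm{tv}^2}$. By successive conditioning, the laws of the first $j$ terms have affinity at most $(1-\eta^2)^{j/2}$, which tends to zero. ∎

## 3. Approximating the minimum

Every coupling has a long time window in which a first mismatch is very unlikely. We want to switch, at the start of that window, to strategies that are exactly bisimilar. The obstacle is that one path may be coupled with many others, and it must use the same continuation against all of them. We overcome this with a random colouring of all paths at once. The use of a random partition follows rounding methods for metric labelling [KlT02].

### 3.1 Sets that can be made bisimilar

The following fixed point is essentially the game of [KT22].

Let $\mathcal W$ be a family of subsets of $S$. A state $u$ *can produce* a distribution $\nu$ on $\mathcal W$ if there are an action distribution $p$ and a map $f$ such that:

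- $v\in f(a,v)\in\mathcal W$ for every path $uav$;
- $f(a,v)$ has law $\nu$ when $a\sim p$ and $v\sim\varphi(u,a)$.

Let $\mathcal W_0$ consist of the nonempty sets of equally labelled states. Let $\mathcal W_{i+1}$ consist of the sets in $\mathcal W_0$ whose members can all produce one common distribution on $\mathcal W_i$. These families decrease. With $K=2^n$ we therefore have $\mathcal W_K=\mathcal W_{K+1}=:\mathcal W$.

**Lemma 3.1.** Put $r=n|Act|+1$ and $G=(rq)^r$. Let $E\in\mathcal W_0$. Suppose each $u\in E$ can produce a distribution $\nu_u$ on $\mathcal W_i$, and $\|\nu_u-\nu_v\|_\infty<1/G$ for all $u,v\in E$. Then $E\in\mathcal W_{i+1}$.

*Proof.* Fix the maps $f$ and vary the action distributions. Minimise $z\ge0$ subject to $|\nu_u(F)-\nu_v(F)|\le z$ for all $u,v\in E$ and $F\in\mathcal W_i$.

This linear program has at most $r$ variables. After multiplication by $q$, its coefficients are integers of absolute value at most $q$. The optimum is attained at a vertex, so by Cramer's rule it is zero or at least $1/(r!\,q^r)\ge1/G$. By hypothesis it is below $1/G$, hence zero. ∎

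Enumerating the maps and solving these programs computes $\mathcal W$ in exponential time. It also gives rational witnesses $p_{E,u},f_{E,u}$ for all $u\in E\in\mathcal W$.

The *locked strategy* keeps a set $E\in\mathcal W$ containing the current state $u$. It plays $p_{E,u}$, and after the step $(a,v)$ it replaces $E$ by $f_{E,u}(a,v)$. Two locked runs with the same set have distance zero: their next sets have the same law, so they can be coupled to have equal sets, and hence equal labels, forever.

### 3.2 The colouring lemma

**Lemma 3.2.** Put $C=(2G)^K$. For every strategy $\alpha$ there is a random map $c$ from paths to $\mathcal W$ such that always $\mathrm{last}(\rho)\in c(\rho)$, and
$$\Pr\big(c(\rho)\ne c(\rho')\big)\le C\,d^K_\alpha(\rho,\rho')\qquad\text{for all paths }\rho,\rho'.$$

*Proof.* We construct maps $c_i$ into $\mathcal W_i$ with $\mathrm{last}(\rho)\in c_i(\rho)$ and with the bound $(2G)^id^i_\alpha$. Let $c_0(\rho)$ be the set of all states with the label of $\rho$.

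Given $c_i$, let $\nu_\rho$ be the law of $c_i(\sigma)$ for $\sigma\sim\tau(\rho)$. The last state of $\rho$ can produce $\nu_\rho$, using $p=\alpha(\rho)$ and $f(a,v)=c_i(\rho av)$. Draw a fresh uniform $\xi\in[0,1)$. The *signature* of $\rho$ consists of its label and the integers
$$\lfloor G\,\nu_\rho(F)+\xi\rfloor,\qquad F\in\mathcal W_i.$$
Let $c_{i+1}(\rho)$ be the set of last states of all paths with the same signature as $\rho$. Equal signatures imply $\|\nu_\rho-\nu_{\rho'}\|_\infty<1/G$. So $c_{i+1}(\rho)\in\mathcal W_{i+1}$ by Lemma 3.1.

The required bound is trivial if the labels of $\rho,\rho'$ differ. Otherwise, let $\omega$ attain the minimum defining $d^{i+1}_\alpha(\rho,\rho')$. It does not depend on our random choices. Since $\Pr(\lfloor x+\xi\rfloor\ne\lfloor y+\xi\rfloor)\le|x-y|$, a union bound gives
$$\Pr\big(c_{i+1}(\rho)\ne c_{i+1}(\rho')\mid c_i\big)\le G\|\nu_\rho-\nu_{\rho'}\|_1\le2G\sum_{\sigma,\sigma'}\omega(\sigma,\sigma')\,\mathbf 1[c_i(\sigma)\ne c_i(\sigma')].$$
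Taking expectations completes the induction. Set $c=c_K$. ∎

### 3.3 Proof of Theorem 1

Let $J=\lceil2Cn^2/\varepsilon\rceil$ and $H=JK$. Fix $\alpha$. For each pair of states $(u,v)$, take a coupling attaining $d^H_\alpha(u,v)$, with mismatch time $T_{uv}$. Among the $J$ times $h=0,K,\dots,(J-1)K$, one satisfies
$$\sum_{u,v}\Pr(h<T_{uv}\le h+K)\le n^2/J.$$

For a fixed colouring $c$, let $e_{uv}(c)$ be the probability, in the coupling for $(u,v)$, that $T_{uv}>h$ and $c(X_h)\ne c(Y_h)$. Lemma 3.2, followed by (2) applied at time $h$, gives
$$\mathbb E_c\,e_{uv}(c)\le C\,\mathbb E\big[\mathbf 1[T_{uv}>h]\,d^K_\alpha(X_h,Y_h)\big]\le C\Pr(h<T_{uv}\le h+K).$$
Hence some colouring has $\sum_{u,v}e_{uv}(c)\le\varepsilon/2$. Fix it.

Let $\beta$ follow $\alpha$ for $h$ steps and then, at the path $\rho$ reached, start the locked strategy with set $c(\rho)$. Paths of length $h$ with equal colours now have distance zero. Thus
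$$d_\beta(u,v)\le\Pr(T_{uv}\le h)+e_{uv}(c)\le d^H_\alpha(u,v)+\varepsilon/2.$$

Finally, round the action probabilities in the first $h$ steps to multiples of $1/Q$, where $Q=\lceil4H|Act|/\varepsilon\rceil$. Each successor distribution moves by at most $|Act|/Q$ in total variation. Moving one marginal by this amount changes the minimum in (1) by at most the same amount. Distances between paths of length $h$ are unchanged. By backward induction, $d_\beta(u,v)$ grows by at most $2h|Act|/Q\le\varepsilon/2$.

The list consists of all strategies given by some $h\le H$, rounded action probabilities on shorter paths, and a colouring of the paths of length $h$ with $\mathrm{last}(\rho)\in c(\rho)\in\mathcal W$. ∎

### 3.4 The upper bounds in Theorem 2

Each listed strategy induces, up to bisimilarity, a finite chain of triply exponential size. Guess a member $\beta$ of the list for error $\varepsilon/2$, compute its distance by [CBW12], and accept if $d_\beta(s,t)<\theta+\varepsilon$. This is a 3-NEXPTIME algorithm.

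Now suppose the MDP is terminating. Start with the set of sinks, and repeatedly add the states all of whose actions enter the current set with positive probability. This exhausts $S$, since otherwise some strategy stays forever in the complement. So every strategy reaches a sink within $n$ steps with probability at least $q^{-n}$.

After $h=nq^n\lceil16/\varepsilon\rceil$ steps, both runs are therefore in sinks except with probability at most $\varepsilon/8$. Any strategy that agrees with $\alpha$ for $h$ steps has distance at most $d^h_\alpha(s,t)+\varepsilon/8$. It suffices to guess rounded probabilities for these exponentially many steps and to play a fixed memoryless strategy afterwards. The resulting chain has doubly exponential size. ∎

**Proposition 3.3.** For every $k\ge2$ there is an MDP of size $\mathrm{poly}(k)$ with $\mathrm{opt}=1$ and $\inf_\alpha d^H_\alpha(s,t)\le H\,2^{-2^k}$ for all $H$.

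*Proof.* Let $P\ge2^k$ be the product of the first $k$ primes $p_1,\dots,p_k$. In the first step, side 1 idles and side 2 draws a uniform $j\in\{1,\dots,k\}$, which its label does not show. Afterwards each side repeatedly chooses a letter from $\{1,\dots,k\}$ as its next label. Side 2 may not choose $j$ as its $i$-th letter when $p_j$ divides $i$.

Distance zero would make side 1, after its first step, bisimilar to side 2 for every $j$. This is impossible, because the $P$-th letter of side 1 equals some $j$ with positive probability. So the restart MDP has $\mathrm{opt}=1$.

For $i<P$, however, both sides can choose the least $j$ with $p_j\nmid i$. Couple the restarts. A mismatch then needs more than $P$ consecutive steps without a restart, and a union bound gives the claim. ∎

## 4. The lower bound

We make the two sides act as provers in an interactive proof. The ingredients are the arithmetisation of [BFL91], the certificate for vanishing on a cube from [BS08], and the idea that two provers can supply the memory of a small verifier [FeS92].

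A general two-prover protocol cannot be embedded directly. The transition law of each side is fixed, so a coupling can correlate the two sides' random draws but cannot send either side a message. We work with a game that has the same restriction.

### 4.1 Referee games

A *referee* specifies, for each of two provers, a finite set of types, a message alphabet and a rational coin bias. It also specifies a group $\mathbb G=\mathbb F_2^g$ and two functions $\mathrm{off}$ and $\mathrm{foul}$. All sets and functions are listed explicitly.

Each prover is told an independent uniform type and holds a *share* in $\mathbb G$, initially zero. A round proceeds as follows.

1. Each prover sends a message and then tosses its private coin. The *record* $v_i$ of prover $i$ consists of its type, share, message and coin.
2. A foul occurs if $\mathrm{foul}(v_1,v_2)$ holds.
3. Two new shares are dealt uniformly, subject to their sum being $\mathrm{off}(v_1,v_2)$.

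A prover's messages depend only on its *view*, meaning its own type, coins and shares so far. Randomised provers are mixtures of deterministic ones, so it suffices to bound the latter. Each new share is uniform given everything earlier. This gives, whatever the provers do:

**(I)** The type, coins and dealt shares of one prover are mutually independent, have fixed laws, and are jointly independent of the other prover's type and coins.

**Proposition 4.1.** Let $\mathcal L\in$ 2-NEXPTIME. From an input $x$ one can compute in polynomial time a referee, an integer $B\ge2$ and a rational $\gamma>0$, both in binary, such that:

- if $x\in\mathcal L$, some provers never foul;
- if $x\notin\mathcal L$, all provers foul within $B$ rounds with probability at least $\gamma$.

### 4.2 Proposition 4.1 implies the lower bound

Side $i$ of the MDP plays prover $i$ and stores its last two records. First side 1, and then side 2, draws its type while the other idles. Each round takes four steps.

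1. Side 1 chooses its message and tosses its coin, while side 2 idles.
2. Side 2 does the same, while side 1 idles.
3. Each side enters a stop state with probability $\lambda=1/B$.
4. Each side that has not stopped draws a uniform new share.

Stop states have one common label, and all other states described so far have another.

A stop state of side $i$ stores the pair $u_i$ of its previous and current records. Call $(u_1,u_2)$ *good* if the current records have no foul and their shares sum to the offset prescribed by the previous records. The second condition is omitted in round 1. Pad the two sets of possible values $u_i$ to a common size $R$, with dummy values that belong to no good pair.

From the stop state $u_1$, side 1 draws a uniform $u_2'$. It enters a sink labelled $(u_1,u_2')$ if this pair is good, and a sink labelled $\bot_1$ otherwise. Side 2 acts symmetrically, using $\bot_2$. Two stop states thus have distance $1-1/R$ if they form a good pair, and distance $1$ otherwise. The MDP is terminating and has polynomial size.

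Fix a strategy and consider a coupling attaining $d$. When one side idles, the coupling of that step is unique. In step 3, stopping together is a minimiser in (1), because the other outcomes have distance one. So the coupling's only freedom before stopping is how to deal shares with uniform marginals, and
$$d_\alpha(s,t)=1-\frac1R+\frac1R\sum_{i\ge1}\lambda(1-\lambda)^{i-1}\Pr(\text{round }i\text{ is not good}).\tag{3}$$
The probabilities refer to the play without stopping. Any other dealing rule gives an upper bound of the same form.

If $x\in\mathcal L$, provers that never foul and correct dealing give $d_\alpha(s,t)\le1-1/R$.

Suppose $x\notin\mathcal L$. Under any dealing rule, a given pair of shares has conditional probability at most $1/|\mathbb G|$. For a pair with the correct sum, this is exactly its probability in the true game. So every history with correct deals is at most as likely as in the true game. The first $B$ rounds are therefore all good with probability at most $1-\gamma$. Since $\lambda(1-\lambda)^{i-1}\ge1/(3B)$ for $i\le B$, equation (3) gives
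$$d_\alpha(s,t)\ge1-\frac1R+\frac{\gamma}{3BR}.$$
Take $\theta=1-1/R$ and $\varepsilon=\gamma/(3BR)$. ∎

### 4.3 A test whose queries are shifts of one random point

We use the standard encoding of computations as tilings (see [BGG97]). For $\mathcal L$ there is a fixed set of tiles, with horizontal and vertical compatibility relations, such that $x\in\mathcal L$ if and only if the $2^M\times2^M$ square has a tiling whose first $|x|+1$ tiles are prescribed by $x$. Here $M=2^{\mathrm{poly}(|x|)}>|x|$.

Put $m=2M$ and identify cells with $\{0,1\}^m$. Let $\mathbb F$ be a field of characteristic two and size $\Theta(m)$, with a sufficiently large constant. Identify the tiles with field elements. Encode field elements as bit strings, so that addition is XOR.

Incrementing a coordinate of a cell adds a vector that depends only on the position of that coordinate's lowest zero bit. Tilings are therefore exactly the functions $f:\{0,1\}^m\to\mathbb F$ that satisfy $O(m)$ equations of the form
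$$s_i(b)\,P_i\big(f(b),f(b+\kappa_i)\big)=0\qquad\text{for all }b\in\{0,1\}^m.$$
Here $\kappa_i\in\{0,1\}^m$ is fixed, $P_i$ has constant degree, and $s_i$ is a product of at most $m$ factors $b_l$ or $1+b_l$ that selects the relevant cells. One equation says that $f(b)$ is a tile, $|x|+1$ equations fix the initial tiles, and $m$ equations express compatibility.

Extend $f$ multilinearly. A polynomial that vanishes on $\{0,1\}^m$ can be divided by the polynomials $y_l^2+y_l$ without remainder and without raising the degree. So for some $D=O(m)$, a tiling exists if and only if there are polynomials $f,g_{il}$ of total degree at most $D$ satisfying the identities
$$s_i(y)\,P_i\big(f(y),f(y+\kappa_i)\big)=\sum_{l=1}^m(y_l^2+y_l)\,g_{il}(y).\tag{4}$$

A *table* $\Phi$ assigns to each point of $\mathbb F^m$ alleged values of $f$ and all $g_{il}$. The *test at* $(z,y)\in\mathbb F^m\times\mathbb F^m$ checks all equations (4) at $y$. It also checks that every coordinate of $\Phi$ has degree at most $D$ along the line $a\mapsto y+az$.

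The test reads $\Phi$ at points $y+\Delta_j(z)$ for $j=1,\dots,k$, where $k=O(m)$. We pad $k$ to a power of two. The shifts and the verdict are computable in time $\mathrm{poly}(m)$.

**Lemma 4.2.** If $x\in\mathcal L$, some table passes at every $(z,y)$. Otherwise every table fails at a uniform $(z,y)$ with probability at least $\delta_0=1/(4m+10)$.

*Proof.* The first statement follows from (4). For the second we use the low-degree test of Friedl and Sudan [FrS95]. There is an absolute constant $c_0$ such that the following holds when $|\mathbb F|\ge c_0D$. If a function fails to have degree at most $D$ on a random line with probability at most $\delta\le1/10$, then it differs from some polynomial of total degree at most $D$ on at most a $2\delta$ fraction of points.

Suppose $x\notin\mathcal L$ and a table fails with probability $\delta<\delta_0$. Replace each coordinate by such a polynomial. These polynomials violate one identity in (4). That identity has degree $O(m)\le|\mathbb F|/2$, so by the Schwartz–Zippel lemma it fails for at least half of all $y$. It involves $m+2$ table values, each at a uniformly distributed point. Hence $\delta\ge\frac12-2\delta(m+2)$, which contradicts $\delta<\delta_0$. ∎

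### 4.4 Proof of Proposition 4.1

Prover 1 has three types: $0$, $1$ and *audit*. Its message contains a bit $e$. Prover 2 has fair coins, and its message contains bits $c,e_0,e_1$. The type of prover 2, the coins of prover 1 and the remaining message components matter only in the audit.

**Types 0 and 1.** When prover 1 has type $\sigma\in\{0,1\}$, the offset is $(\sigma c,0,\dots,0)$, and a foul occurs exactly when $e\ne e_\sigma$.

Call the first coordinate of a share its *question bit*. The *transcript* of prover 2 lists its coin, its question bit and $c,e_0,e_1$ for each round. Divide the initial rounds into four phases of fixed lengths $\mathrm{poly}(m)$. The transcript is *valid* if it has the following form.

1. In phase 1, $c=0$. The coins spell an index $j\in\{1,\dots,k\}$ and a mask $z'\in\mathbb F^m$.
2. In phase 2, the bits $c$ spell $z'$. Let $z$ be the string of question bits dealt to prover 2 in this phase.
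3. In phase 3, the bits $c$ spell $\Delta_j(z)$. Let $y$ be the string of question bits dealt to prover 2 in this phase.
4. In phase 4, $c=0$. The bits $e_0$ spell a list of $k$ table entries that passes the test at $(z,y)$. The bits $e_1$ spell the $j$-th entry, padded with zeros.

On a valid transcript, prover 1 receives $(z,y)$ if its type is 0, and $(z+z',\,y+\Delta_j(z))$ if its type is 1. If $x\in\mathcal L$, both provers answer from a table that always passes, and set all unused bits to zero. The transcript is then valid, and no foul occurs for these types.

Suppose $x\notin\mathcal L$. By (I), we can run types 0 and 1 on one probability space, with the same view for prover 2 and the same coins for prover 1. Fix $z+z'$ and all randomness other than $j,z',z,y$. Then $j,z,y$ remain independent and uniform. On valid transcripts, the answer of prover 1 is $\Psi(z,y)$ for type 0 and $\Phi(y+\Delta_j(z))$ for type 1, for fixed functions $\Psi$ and $\Phi$.

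If the transcript is valid and neither type fouls, then $\Psi(z,y)$ passes the test and its $j$-th entry is $\Phi(y+\Delta_j(z))$. Whenever $\Phi$ fails at $(z,y)$, this conclusion is false for at least one $j$. Counting only fouls in the four phases, Lemma 4.2 gives
$$\Pr(\text{invalid})+\Pr(\text{foul}\mid\text{type }0)+\Pr(\text{foul}\mid\text{type }1)\ge\delta_0/k.\tag{5}$$

**The computation to be audited.** Validity is decided in time $\mathrm{poly}(m)$ by a one-tape Turing machine of size $\mathrm{poly}(|x|)$. We may assume that it never moves left of its first cell, ignores any input after the four phases, and repeats its final configuration after halting.

Let $P$ be the product of the first $r$ primes. Choose $r=\mathrm{poly}(|x|)$ so that $P-2$ exceeds both the running time and the total length of the phases. Run the machine on the first $P$ transcript symbols, and concatenate its configurations as rows of length $P$. The resulting sequence satisfies a local recurrence
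$$w_{i+P}=\mathrm{rule}(w_{i-1},w_i,w_{i+1})\qquad(i\ge1),\tag{6}$$
with $w_0$ blank. Row boundaries cause no problem, because the head never crosses them. The first row and (6) determine the sequence. If the transcript is invalid, the rejecting state appears among the first $P^2$ symbols.

Each message of prover 2 includes a symbol of this alphabet. In an actual play, define $w_1,\dots,w_P$ from the transcript, and for $i>P$ let $w_i$ be the symbol sent in round $i$.

**Timers.** The referee is too small to count to $P$, so prover 1 counts for it. While a timer runs, prover 1 makes one claim in each round. It either says "now", claiming that the elapsed time is $P$, or it names one of the $r$ primes, claiming that this prime does not divide the elapsed time. The timer stops at "now". A true claim is always available, and if all claims are true, the timer stops after exactly $P$ rounds.

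The type of prover 2 is one of the $r$ primes. The referee tracks the elapsed time modulo this prime, and declares a foul if the residue contradicts a claim.

**The audit.** There are two timers. The first starts at time 0 and tells the referee when the first row ends. The second starts in the first round $\iota$ in which the coin of prover 1 shows 1. That coin has bias $1/P^2$.

The referee remembers $w_{\iota-1},w_\iota,w_{\iota+1}$ and checks (6) when the second timer stops. It declares a foul if this check fails, or if any $w_i$ shows the rejecting state.

All this is done by a deterministic automaton with $\mathrm{poly}(|x|)$ states that reads the types, messages, coins and question bits. Choose $\mathbb G$ just large enough to encode its states, with zero as the initial state. In an audit, the sum of the two shares is the automaton's current state, and $\mathrm{off}$ is its next state. Honest provers send the true computation and true claims, so they never foul.

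**Soundness.** Put $B=P^2+P$, and let $\varrho$ be the probability of a foul within $B$ rounds. Conditional on any one type of prover 1, this probability is at most $3\varrho$. Condition on an audit. By (I), this does not change $\Pr(\text{invalid})$.

The first false timer claim is determined by the view of prover 1, and at least one prime exposes it. By (I), that view is independent of the type of prover 2. So a false claim occurs within $B$ rounds with probability at most $3r\varrho$.

If the transcript is invalid, then either the rejecting state appears by round $P^2$, or (6) fails at some least $i\le P^2$. Both the case and this index are determined by the view of prover 2, which is independent of $\iota$. Moreover, $\Pr(\iota=i)\ge1/(3P^2)$ for every $i\le P^2$. Without false claims, the first case always gives a foul, and the second gives one when $\iota=i$. Therefore
$$\frac{\Pr(\text{invalid})}{3P^2}\le3\varrho+3r\varrho.$$
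Together with (5), for $x\notin\mathcal L$ this yields
$$\varrho\ge\gamma:=\frac{\delta_0}{k\,\big(6+9P^2(r+1)\big)}.$$
Both $B$ and $\gamma$ have polynomially many bits. This proves Proposition 4.1 and completes Theorem 2. ∎

## 5. Distance one

Let $\delta$ stand for either $d$ or $\mathrm{tv}$. Write $S=S_1\sqcup S_2$ for the two sides. Assume $\ell(s)=\ell(t)$, since otherwise both distances are one.

### 5.1 Positions and plans

A *position* is a nonempty set $Z$ of equally labelled states. Put $Z_i=Z\cap S_i$. The position is *winning* if some strategy, called a *witness*, has $\delta_\alpha(x,y)=1$ for all $x\in Z_1$ and $y\in Z_2$. Let $W_\delta$ be the set of winning positions. It is closed under taking nonempty subsets. We must decide whether $\{s,t\}\in W_\delta$.

A *move* at $Z$ chooses a nonempty set $A_z$ of available actions for each $z\in Z$. It is *pure* if each $A_z$ is a singleton. Its *successors* are obtained by splitting, by label, the set of states that these actions can reach in one step. For a set $U$ of positions, a *$U$-move* is a move with all successors in $U$.

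A *$U$-plan* is a finite tree whose nodes carry positions in $U$. Each inner node also carries a move, and has one child for each successor of that move. The plan is *nontrivial* if its root is an inner node. Siblings have different labels, so a trace determines a node. A strategy *follows* the plan if, from each root state and until a leaf is reached, it almost surely uses only the actions allowed at the current node.

**Lemma 5.1.** Let $\alpha$ be a witness for $Z$. Any two positive-probability paths from $Z_1$ and $Z_2$ with the same trace have distance one. Consequently, the set $Z^w$ of last states of positive-probability paths from $Z$ with trace $w$ is winning or empty.

*Proof.* Suppose two equally labelled paths have distance one. Then so do all pairs of their positive-probability successors. For $d$, use the product distribution in (1). For $\mathrm{tv}$, note that components of mutually singular finite mixtures are mutually singular. The first claim follows by induction.

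For the second, choose one such path ending in each state of $Z^w$, and play as $\alpha$ does after that path. ∎

Fix a plan and a strategy following it. Define the *code* of a positive-probability path from the leaves upwards. At a leaf it is the label. At an inner node it is the label together with the law of the successor's code. By induction, two paths at the same node have different codes if and only if the least probability, over couplings, of a mismatch within the plan is positive.

Let $Z$ be the root position.

- The strategy *$d$-separates* if every $x\in Z_1$ and $y\in Z_2$ have different codes.
- It *$\mathrm{tv}$-separates* if some real function $f$ of the leaf reached has expectation 1 from every $x\in Z_1$ and expectation 0 from every $y\in Z_2$.

**Lemma 5.2.** Suppose every $Z\in U$ is the root of a nontrivial $U$-plan with a $\delta$-separating strategy. Then $U\subseteq W_\delta$, with finite-memory witnesses.

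*Proof.* Fix one plan and strategy for each position. Play in stages: on reaching a leaf, start the plan of its position. Stages have bounded length, and the trace determines their boundaries and positions.

For $d$, there are finitely many positions and pairs of starting states. So there is $\eta>0$ such that, in any coupling and given no earlier mismatch, each stage has a mismatch with probability at least $\eta$. By (2), the distance is one.

For $\mathrm{tv}$, condition on the trace of the earlier stages. The function $f$ of the next stage has conditional expectation 1 on side 1 and 0 on side 2. So the two laws of the next leaf are at distance at least $1/(2\max|f|)$. There are finitely many functions $f$, and Lemma 2.1 applies. ∎

For each distance we now define a monotone operator $F$ on sets of positions, with $F(U)\subseteq U$, and prove three properties:

1. $F(U)=U$ implies $U\subseteq W_\delta$.
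2. $F(W_\delta)=W_\delta$.
3. $F$ is computable in exponential time.

Iterating $F$ from the set of all positions then reaches $W_\delta$ in at most $2^n$ steps. This gives the upper bounds in Theorem 3.

### 5.2 Bisimilarity distance

We adapt the partition refinement of [KT20] to plans. Attach a symmetric and transitive relation $E$ to each node. At a leaf, $E$ relates all states of the position.

At an inner node, let $E'$ be the union of the children's relations. Relate $z$ and $z'$ if all the distributions $\varphi(z,a)$ for $a\in A_z$ and $\varphi(z',a')$ for $a'\in A_{z'}$ are supported on the domain of $E'$ and agree on every class of $E'$. Call a state *rigid* at a node if it is related to itself.

**Lemma 5.3.**

(a) At each node, the code of a path ending in a rigid state depends only on that state, and not on the path or the strategy. Two rigid states have equal codes if and only if they are related.

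(b) Some strategy following the plan gives different codes to all distinct unrelated states at the root.

*Proof.* Part (a) is an induction from the leaves. The classes of $E'$ correspond to distinct codes, so a distribution on these classes is the same thing as a law of the successor's code.

For (b), choose the action distribution at each path within the plan independently and uniformly from the simplex on the allowed actions. Almost surely, all allowed actions get positive probability. We show by induction that the code of a path ending in a nonrigid state takes each fixed value with probability zero. There are two cases.

- Some allowed successor is nonrigid. A fixed value of the parent's code confines this successor's code to a finite set. By induction, that event has probability zero.
- All allowed successors are rigid. Then two allowed actions give different laws on codes, by (a). The law of the successor's code is a nonconstant affine function on the simplex, so its level sets have measure zero.

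The codes of distinct root states are independent. They therefore differ almost surely if either state is nonrigid. If both are rigid and unrelated, they differ by (a). ∎

Let $F(U)$ consist of those $Z\in U$ that are the root of a nontrivial $U$-plan whose root relation avoids $Z_1\times Z_2$.

*Property 1* follows from Lemmas 5.3(b) and 5.2.

*Property 2.* Take a witness $\alpha$ for $Z$. Choose $h\ge1$ with $d^h_\alpha>0$ on $Z_1\times Z_2$. Form the plan of depth $h$ whose positions are the nonempty sets $Z^w$, and whose moves collect the actions that $\alpha$ uses there. It is a $W_d$-plan by Lemma 5.1, and $\alpha$ gives different codes to root states on opposite sides. By Lemma 5.3(a), these states are unrelated.

*Property 3.* Compute all pairs $(Z,E)$ that occur at roots of $U$-plans. Start with the leaf pairs $(Z,Z\times Z)$. Repeatedly combine a $U$-move with one known pair for each successor, and mark the results as nontrivial. There are at most $2^n(n+1)^n$ pairs and at most $2^{n|Act|}$ moves. The successors of a move are disjoint, so each move allows at most $(n+1)^n$ choices of $E'$. The total time is exponential.

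### 5.3 Total variation distance

Here we use linear spaces, as in equivalence testing for probabilistic automata [Tze92].

A pure move at $Z$ and a successor $Z'$ give a $Z\times Z'$ matrix of transition probabilities. A *$U$-chain* from $Z$ is a finite sequence of pure $U$-moves, each followed by a choice of successor at which the next move is made. A chain with matrices $M_1,\dots,M_j$ gives the vector $M_1\cdots M_j\mathbf 1\in\mathbb R^Z$. The empty chain gives $\mathbf 1$.

Let $V_U(Z)$ be the span of these vectors, and let $\chi_Z\in\mathbb R^Z$ be the indicator of $Z_1$. Define
$$F(U)=\{Z\in U:\ Z\text{ has a pure }U\text{-move and }\chi_Z\in V_U(Z)\}.$$

*Property 1.* Suppose $F(U)=U$ and $Z\in U$. Consider the nontrivial $U$-plans $\Pi$ at $Z$ that use only pure moves. For a leaf $e$ with position $Z_e$, let $M_e$ be the product of the matrices on its branch. Let $V(\Pi)$ be the span of the vectors $M_e\mathbf 1$. Extending a plan can only enlarge this space, since each old leaf vector is a sum of new ones.

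Choose $\Pi$ with $\dim V(\Pi)$ maximal. We can extend it at any leaf along any $U$-chain, and by maximality this adds nothing to $V(\Pi)$. Hence $M_eV_U(Z_e)\subseteq V(\Pi)$ for every leaf. Runs never change sides, so
$$\chi_Z=\sum_eM_e\chi_{Z_e}\in V(\Pi).$$
Write $\chi_Z=\sum_ef(e)M_e\mathbf 1$. The entry $(M_e\mathbf 1)(z)$ is the probability of reaching $e$ from $z$. Thus the strategy following $\Pi$ is $\mathrm{tv}$-separating, and Lemma 5.2 applies.

*Property 2.* Write $W=W_{\mathrm{tv}}$, and take a witness for $Z$. We may assume that it depends only on the trace and the current state. To see this, start from a uniform state of $Z$ and replace each action distribution by its conditional average given these two data. By induction, their joint law is unchanged. The state determines the side, so the average trace law of each side is unchanged. These two averages are mutually singular exactly when the strategy is a witness.

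Let $Y\subseteq Z^w$ be nonempty. By Lemma 5.1 and closure under subsets, every pure move at $Y$ that selects actions used by the witness after $w$ is a $W$-move. In particular, $Z$ has a pure $W$-move.

Let $g_{w,v}(u)$ be the probability that the next labels spell $v$, given trace $w$ and state $u$. We claim that $g_{w,v}|_Y\in V_W(Y)$, by induction on $|v|$. For empty $v$ the vector is $\mathbf 1$. For $v=bv'$, draw an action independently at each state of $Y$ according to the witness. This writes $g_{w,v}|_Y$ as an average of vectors $M\,(g_{wb,v'}|_{Y'})$, where $Y'\subseteq Z^{wb}$ is the successor labelled $b$ of a pure $W$-move and $M$ is its matrix. A move with no such successor contributes zero. The claim follows.

Let $\mu_z$ be the trace law from $z$, and let $\lambda$ be orthogonal to $V_W(Z)$. By the claim, the signed measure $\sum_z\lambda_z\mu_z$ vanishes on all cylinders, so it is zero. By singularity, some event has probability $\chi_Z(z)$ under each $\mu_z$. Hence $\lambda\cdot\chi_Z=0$. This holds for every such $\lambda$, so $\chi_Z\in V_W(Z)$.

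*Property 3.* Start with $\mathbf 1$ at each position. Multiply each newly kept vector by every applicable matrix. Keep a result if it is linearly independent of the vectors already kept at its position. At most $n2^n$ vectors are kept, each a product involving at most $n2^n$ matrices. The bit lengths and the running time are therefore exponential.

### 5.4 Hardness

A safety game with imperfect information has states $Q$, an initial state $q_0$, actions $\Sigma$, nonempty successor sets $\mathrm{post}(q,a)$, observations $o:Q\to\Gamma$, and a set of bad states. It is EXPTIME-complete to decide whether some controller $f:\Gamma^+\to\Sigma$ keeps all plays out of the bad states [Rei84, BD08].

Build an MDP with actions $\Sigma$ and sinks labelled $\bot$ and $\#_a$ for $a\in\Sigma$. All transitions are uniform over the listed successors.

- Side 1 has one state labelled $b$ for each $b\in\Gamma$, and starts at $o(q_0)$. Action $a$ leads to all these states and to $\#_a$.
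- Side 2 has the states $Q$, labelled by $o$, and starts at $q_0$. Action $a$ at $q$ leads to $\mathrm{post}(q,a)$, to $\bot$, and to all $\#_{a'}$ with $a'\ne a$. If $q$ is bad, it also leads to $\#_a$.

If $f$ wins, let both sides play $f$ on their traces. Side 1 almost surely produces a trace of the form $w\,\#_{f(w)}^\omega$, and side 2 never does. So $\mathrm{tv}=d=1$.

Conversely, suppose $d_\alpha(s,t)=1$, which also holds whenever $\mathrm{tv}_\alpha(s,t)=1$. Every observation sequence $w$ starting with $o(q_0)$ has positive probability on side 1. Choose $f(w)$ such that $w\,\#_{f(w)}$ does too. Equally labelled sinks have distance zero, so by Lemma 5.1 this trace is impossible on side 2.

Thus every positive-probability path of side 2 with trace $w$ ends outside the bad states and surely plays $f(w)$. By induction, every finite play consistent with $f$ has positive probability on side 2. So $f$ wins. This completes Theorem 3. ∎

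## 6. Proof of Theorem 4

### (a) The suprema

The *value* $\mathrm{val}$ of a probabilistic automaton is the supremum of its acceptance probabilities over all words. It is undecidable whether $\mathrm{val}=1$ [GO10]. For every fixed $\eta\in(0,1/2)$, no algorithm distinguishes $\mathrm{val}\ge1-\eta$ from $\mathrm{val}\le\eta$ [CL89, MHC03]. It therefore suffices to construct an MDP with
$$\frac{1+\mathrm{val}}2\le\sup_\alpha\mathrm{tv}_\alpha(s,t)\le\sup_\alpha d_\alpha(s,t)\le\frac{3+\mathrm{val}}4.\tag{7}$$

Let $\Sigma$ be the automaton's alphabet. Both sides start with label $\circ$ and emit a sequence of blocks. A block consists of uniform letters from $\Sigma\cup\{\#\}$ up to the first $\#$, then a fair coin from $\{1,2\}$, then $\circ$. Side 2 also runs the automaton afresh on the word of each block, without showing the automaton's state.

Each side may *bet* once, at a state labelled $\#$. Side 2 may bet only if the automaton is in an accepting state. If side $i$ bets and the following coin is $i$, that side enters a sink labelled "alarm" instead of emitting $\circ$. Otherwise it continues as before.

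For the lower bound, fix a word $w$ with acceptance probability $p$. Both sides bet in the first block with word $w$, side 2 only if it is allowed to. Such a block almost surely occurs. Consider the event that it ends in "$1$, alarm" or "$2,\circ$". This has probability 1 on side 1 and $(1-p)/2$ on side 2. So $\mathrm{tv}\ge(1+p)/2$.

For the upper bound, fix any strategy. Couple the sides by using the same letters and coins, with independent randomness for the automaton and for each side's actions. A mismatch requires an alarm.

Let $p$ now be the probability that both sides bet in the same block. Given the letters, the coins and the randomness of side 1, the block in which side 1 bets is fixed. The automaton accepts that block with conditional probability at most $\mathrm{val}$. Hence $p\le\mathrm{val}$.

If the first bet is made by one side alone, then there are at most two bets, each followed by a fresh fair coin. No alarm occurs with conditional probability at least $1/4$. By (2), $d_\alpha(s,t)\le p+\frac34(1-p)$, which proves (7). ∎

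### (b) The infimum of total variation

It is undecidable whether some strategy gives $\mathrm{tv}_\alpha(s,t)=0$ in an MDP $\mathcal D$ [FKS20, Theorem 3.1]. (Transition labels there can be moved into the states.) If such a strategy exists, starting it afresh after every restart gives $\mathrm{tv}=0$ in $\mathcal D^\circ$.

Suppose none exists. The space of strategies is a compact product of simplices. The total variation distance between the $h$-step traces is continuous on this space and increases with $h$. Its zero sets are nested and closed, with empty intersection, so one of them is empty. Hence there are $h$ and $\eta>0$ such that the $h$-step trace laws are at least $\eta$ apart under every strategy.

Fix any strategy in $\mathcal D^\circ$, and cut the traces into segments at the restarts. Condition on the earlier segments. On each side, the behaviour until the next restart is a finite mixture of strategies of $\mathcal D$. Such a mixture has the same path law as a single strategy, obtained by conditioning on the path.

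The next segment survives $h$ steps with probability $2^{-h}$, independently of the path taken. So its two conditional laws are at least $2^{-h}\eta$ apart. Lemma 2.1 gives $\mathrm{tv}=1$. ∎
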